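\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A Parity Proof of the Quantitative Doignon-Bell-Scarf Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Aliev, Bassett, De Loera and Louveaux proved that a system of linear inequalities in $n$ variables with exactly $k$ integer solutions has a subsystem of at most $\lceil 2(k+1)/3\rceil(2^n-2)+2$ inequalities with the same integer solutions. We give a one-page, self-contained proof, which consists of Bell's relaxation of the inequalities followed by a single count in the residue classes modulo $2$. It also gives the sharper bound $(\lceil k/2\rceil+1)(2^n-2)+2$ of Averkov et al. A variation of the count gives the bound $2^{n+1}+\binom k3-k$.
\end{abstract}

\section{Introduction}

Helly-type theorems assert that a property of the intersection of many sets is already witnessed by a few of them; see \cite{amenta} for a survey. The basic result of this kind for integer points is due to Doignon \cite{doignon}, and was found again by Bell \cite{bell} and Scarf \cite{scarf}.

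\medskip
\noindent{\bf Theorem} {\em A finite system of linear inequalities in $n$ variables with no integer solution has a subsystem of at most $2^n$ inequalities with no integer solution.}
\medskip

Aliev, Bassett, De Loera and Louveaux \cite{abdl} extended this to systems with finitely many integer solutions. For $n\geq1$ and $k\geq0$, let $c(n,k)$ be the least number such that every finite system $Ax\leq b$ with exactly $k$ solutions in $\Z^n$ has a subsystem of at most $c(n,k)$ inequalities with the same solutions in $\Z^n$. The entries of $A$ and $b$ are arbitrary reals, and the polyhedron may be unbounded. The main theorem of \cite{abdl} is inequality \eqref{abdlbound} below. Averkov, Gonz\'alez Merino, Paschke, Schymura and Weltge \cite[Theorem 3]{agpsw} later sharpened it to \eqref{sharper}. Our aim is a simpler proof of both.

\begin{theorem}\label{main}
For all $n\geq1$ and $k\geq0$,
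\begin{equation}\label{sharper}
c(n,k)\leq(\lceil k/2\rceil+1)(2^n-2)+2.
\end{equation}
In particular,
\begin{equation}\label{abdlbound}
c(n,k)\leq\lceil 2(k+1)/3\rceil\,2^n-2\lceil 2(k+1)/3\rceil+2.
\end{equation}
\end{theorem}

The earlier proofs, like ours, begin with Bell's idea of relaxing each inequality until it meets an integer point. Our Lemma \ref{bell} is a compact version of that step, close to the one in \cite[proof of Theorem 2]{agpsw}. The real work is to bound the number of points so obtained. In \cite{abdl} this takes four lemmas, which split the points by hyperplanes through one or two further lattice points and then run an induction on the two sides. The proof in \cite{agpsw} passes to lattice polytopes, dissects them by generic hyperplanes and cones, and also uses induction on $k$. It applies to every discrete set in place of $\Z^n$, which ours does not, and it takes Doignon's theorem as an input.

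The proof in Section \ref{proof} needs no dissection, no general position, no induction on $k$ and no outside result. Its closest predecessor is an argument of Chestnut, Hildebrand and Zenklusen \cite[Section 1]{chz}. They sort Bell's points by parity, observe that a class of $s$ points has at least $s-1$ midpoints, all of them solutions, and obtain $c(n,k)\leq(k+1)2^n$. This is weaker than \eqref{abdlbound} for every $k\geq1$. (With deep tools from additive combinatorics they go on to $o(k)2^n$.) We make two changes to their count. First, we sort the $k$ solutions into the parity classes \emph{together with} Bell's points. This, with a look at the class of the least solution, is what replaces $2^n$ by $2^n-2$. Second, we use the folklore fact that $s$ points have at least $2s-3$ midpoints.

The remaining sections are not needed for Theorem \ref{main}. It was also shown in \cite{abdl} that the bound is attained for $k=1$, and in Section \ref{lower} we read this off from a classical polytope. In Section \ref{variations} we count triples instead of pairs and obtain the following.

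\begin{theorem}\label{triples}
For all $n\geq1$ and $k\geq0$ we have $c(n,k)\leq2^{n+1}+\binom k3-k$.
\end{theorem}

An upper bound $2^{n+1}+O(1)$ for each fixed $k$ is due to \cite{chz}; we have not seen this explicit form elsewhere.

\section{A Proof of the Quantitative Doignon-Bell-Scarf Theorem}\label{proof}

The proof has two steps, linked by the following notion.

\begin{definition}
Let $X\subseteq Y$ be finite subsets of $\Z^n$. The pair $(X,Y)$ has the \emph{midpoint property} if $\frac12(u+v)\in X$ for all distinct $u,v\in Y$ with $u\equiv v \pmod 2$.
\end{definition}

\begin{lemma}\label{bell}
Suppose that the set $X$ of integer solutions of $a_1x\leq\beta_1,\ldots,a_mx\leq\beta_m$ is finite, and that for each $i$ some $x_i\in\Z^n$ violates the $i$-th inequality and no other. Then there is a pair $(X,Y)$ with the midpoint property and $|Y\setminus X|=m$.
\end{lemma}

\begin{proof}
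Let $G$ be the finite set of integer points of a cube containing $X$ and $x_1,\ldots,x_m$. For $i=1,\ldots,m$ in turn, let $y_i$ minimize $a_iz$ over
\[
G_i=\{z\in G:\ a_jz<a_jy_j \text{ for } j<i,\quad a_iz>\beta_i,\quad a_jz\leq\beta_j \text{ for } j>i\}.
\]
This set is nonempty: it contains $x_i$, because $a_jx_i\leq\beta_j<a_jy_j$ for $j<i$.

For $j>i$ we have $a_iy_j<a_iy_i$, since $y_j\in G_j$. If $y\in X$, or if $y=y_j$ with $j<i$, we have $a_iy\leq\beta_i<a_iy_i$. So $y_1,\ldots,y_m$ are distinct points outside $X$, and $y_i$ is the unique maximizer of $a_i$ on $Y=X\cup\{y_1,\ldots,y_m\}$.

Let $z$ be the midpoint of two distinct points of $Y$ that are congruent modulo $2$. Then $z\in G$, and $a_iz<a_iy_i$ for every $i$ by uniqueness of the maximizer. If $z\notin X$, let $i$ be the largest index with $a_iz>\beta_i$. Then $z\in G_i$, contradicting the choice of $y_i$.\qed
\end{proof}

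\begin{lemma}\label{count}
Let $(X,Y)$ have the midpoint property, and put $k=|X|$ and $t=\lceil k/2\rceil+1$. Then $|Y\setminus X|\leq t(2^n-2)+2$.
\end{lemma}

\begin{proof}
Order $\R^n$ lexicographically; this order is preserved by translations and by halving. Split $Y$ into its $2^n$ classes modulo $2$, some possibly empty. If $u_1<\cdots<u_s$ is a class with $s\geq2$, then
\begin{equation}\label{chain}
\frac{u_1+u_2}2<\frac{u_1+u_3}2<\cdots<\frac{u_1+u_s}2<\frac{u_2+u_s}2<\cdots<\frac{u_{s-1}+u_s}2
\end{equation}
are $2s-3$ points of $X$. Hence every class has at most $\lfloor(k+3)/2\rfloor=t$ points.

If $k$ is even, then $k=2t-2$, and $|Y\setminus X|\leq t2^n-k=t(2^n-2)+2$.

If $k$ is odd, then $k=2t-3$. For a class with $s=t$ points, \eqref{chain} lists all of $X$, so $\min X=\frac12(u_1+u_2)$. This point lies strictly between $u_1$ and $u_2$, and so is not in that class. Therefore the class that does contain $\min X$ has at most $t-1$ points, and $|Y\setminus X|\leq t2^n-1-k=t(2^n-2)+2$.\qed
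\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
Given a system with exactly $k$ integer solutions, take a minimal subsystem with the same integer solutions. By minimality it satisfies the hypothesis of Lemma \ref{bell}, so by Lemma \ref{count} it has at most $(\lceil k/2\rceil+1)(2^n-2)+2$ inequalities. This proves \eqref{sharper}. Inequality \eqref{abdlbound} follows because $\lceil k/2\rceil+1\leq\lceil2(k+1)/3\rceil$: the two sides are equal for $k=0,1$, and $k/2+1\leq2(k+1)/3$ for $k\geq2$.\qed

\section{A Lower Bound Construction for $k=1$}\label{lower}

We recover the equality $c(n,1)=2^{n+1}-2$ of \cite[Theorem 2]{abdl}. The example is classical: up to a linear map, the inequalities below with right-hand side $0$ describe the permutohedron obtained by doubling the Voronoi cell of the lattice $A_n^*$ (see \cite{conwaysloane}).

Put $x_0=0$, and consider the $2^{n+1}-2$ inequalities in $x_1,\ldots,x_n$
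\[
\sum_{i\in N}\ \sum_{j\in\{0,\ldots,n\}\setminus N}(x_i-x_j-1)\leq-1,
\qquad \emptyset\neq N\subsetneq\{0,\ldots,n\}.
\]
The origin satisfies them all. Any other integer point violates the inequality for $N=\{i:x_i=\max_{0\leq j\leq n}x_j\}$, in which every summand is nonnegative. So there is exactly one integer solution.

Now fix $N$, and take the integer point with $x_i-x_j=1$ for all $i\in N$ and $j\notin N$. In the inequality indexed by a set $M$, every summand is a nonpositive integer, and all of them vanish exactly when $M=N$. This point therefore violates only the inequality for $N$, and no inequality can be dropped.

\section{Consequences and Variations of the Proof}\label{variations}

Lemma \ref{count} lets almost all classes be large at once. But different classes must share the same $k$ midpoints, and a triangle is determined by the midpoints of its sides.

\medskip
\noindent{\em Proof of Theorem \ref{triples}.}
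As before, it suffices to bound $|Y\setminus X|$ for a pair $(X,Y)$ with the midpoint property and $|X|=k$. Three distinct points in one class of $Y$ modulo $2$ have three distinct midpoints $p,q,r\in X$, and can be recovered from these as $p+q-r$, $p+r-q$ and $q+r-p$. Hence the sizes $s_1,\ldots,s_{2^n}$ of the classes satisfy $\sum_i\binom{s_i}3\leq\binom k3$. Since $s\leq2+\binom s3$ for every integer $s\geq0$, we get $|Y|\leq2^{n+1}+\binom k3$.\qed
\medskip

For $n\geq2$, the values
\[
c(n,0)=2^n,\qquad c(n,1)=c(n,2)=c(n,3)=2^{n+1}-2,\qquad c(n,4)=2^{n+1}
\]
are known \cite[Theorem 5]{agpsw}. All five upper bounds follow from the arguments above: use Theorem \ref{main} for $k\leq2$ and Theorem \ref{triples} for $k=3,4$.

Finally, if $K\subset\R^n$ is a strictly convex body, then the pair $(\mathrm{int}\,K\cap\Z^n,\ K\cap\Z^n)$ has the midpoint property. So Lemma \ref{count} alone shows that such a body with $k$ interior lattice points has at most $(\lceil k/2\rceil+1)(2^n-2)+2$ lattice points on its boundary. Bounds of this kind, which extend a theorem of Minkowski, were obtained in \cite{gmh} and \cite{agpsw} by way of Helly numbers.

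\begin{thebibliography}{9}

\bibitem{abdl}
I.~Aliev, R.~Bassett, J.~A. De Loera, and Q.~Louveaux.
A quantitative Doignon-Bell-Scarf theorem.
{\em Combinatorica}, 37:313--332, 2017.

\bibitem{amenta}
N.~Amenta, J.~A. De Loera, and P.~Sober\'on.
Helly's theorem: new variations and applications.
{\em Contemp. Math.}, 685:55--95, 2017.

\bibitem{agpsw}
G.~Averkov, B.~Gonz\'alez Merino, I.~Paschke, M.~Schymura, and S.~Weltge.
Tight bounds on discrete quantitative Helly numbers.
{\em Adv. in Appl. Math.}, 89:76--101, 2017. Theorem numbers refer to arXiv:1602.07839.

\bibitem{bell}
D.~E. Bell.
A theorem concerning the integer lattice.
{\em Studies in Appl. Math.}, 56:187--188, 1977.

\bibitem{chz}
S.~R. Chestnut, R.~Hildebrand, and R.~Zenklusen.
Sublinear bounds for a quantitative Doignon-Bell-Scarf theorem.
{\em SIAM J. Discrete Math.}, 32:352--371, 2018. arXiv:1512.07126.

\bibitem{conwaysloane}
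J.~H. Conway and N.~J.~A. Sloane.
{\em Sphere Packings, Lattices and Groups}, 3rd edition, Chapter 21.
Springer, 1999.

\bibitem{doignon}
J.-P. Doignon.
Convexity in cristallographical lattices.
{\em J. Geometry}, 3:71--85, 1973.

\bibitem{gmh}
B.~Gonz\'alez Merino and M.~Henze.
A generalization of the discrete version of Minkowski's fundamental theorem.
{\em Mathematika}, 62:637--652, 2016. arXiv:1412.3315.

\bibitem{scarf}
H.~E. Scarf.
An observation on the structure of production sets with indivisibilities.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 74:3637--3641, 1977.

\end{thebibliography}

\end{document}
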